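\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}

\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{alphacorollary}[alphatheorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\vol}{vol}

\title{In which dimensions can one hear the shape\\ of a symmetric lattice random walk?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In every dimension $d\geq2$ we construct symmetric, irreducible, finite range random walks on $\Z^d$ with the same return probabilities and with Newton polytopes of different combinatorial type. This answers a question of Belmans, Galkin and Mukhopadhyay, whose examples are not symmetric and start in dimension nine. The range of dimensions is optimal.

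The main contribution is a planar pair, an octagon and a hexagon, which no birational change of coordinates can explain. In each fixed dimension $d\geq3$ we obtain arbitrarily many shapes, also with uniformly distributed steps. For $d\geq5$ we obtain $2^{\lfloor(d-2)^2/8\rfloor}$ shapes whose steps all have the same length.
\end{abstract}

\section{Introduction}

This paper settles the question
\begin{quote}
\emph{Do the return probabilities of a symmetric lattice random walk determine its shape?}
\end{quote}
It is a discrete relative of Kac's problem on drums \cite{Kac}, and was left open by Belmans, Galkin and Mukhopadhyay in \cite[\S6]{BGM}. Symmetric walks are those whose transition operator is self-adjoint, as the Laplacian of a drum is. We show that the answer is negative in every dimension except the first.

\paragraph{Walks and their invariants}
A Laurent polynomial $W=\sum_{l\in L}p_lz^l$ with non-negative coefficients, on a finite index sublattice $L\subset\Z^d$, defines the walk which takes the step $l$ with probability $p_l/W(1)$. Its \emph{shape} is the Newton polytope $\NP(W)$ up to real affine maps. We always assume that the origin is interior to $\NP(W)$. We call $W$
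\begin{itemize}[noitemsep]
\item \emph{symmetric} if $p_l=p_{-l}$ for all $l$;
\item \emph{irreducible} if its support generates $L$;
\item \emph{isotropic} if $\sum p_l\,l=0$ and $\sum p_l\,ll^{\mathrm t}$ is a scalar matrix.
\end{itemize}
Isotropy says that the leading term of the associated difference operator is a multiple of the standard Laplacian.

Put $M_W(u)=W(e^{u_1},\dots,e^{u_d})$. Following \cite{BGM}, we consider the \emph{period sequence} $\Pi_W$ of constant terms of the powers $W^m$, and the integrals
\[
K_W(t)=\int_{\R^d}e^{-tM_W(u)}\,\dd u,\qquad
\zeta_W(s)=\int_{\R^d}M_W(u)^{-s}\,\dd u\qquad(t,s>0).
\]
The $m$th period divided by $W(1)^m$ is the probability of return after $m$ steps. The level sets of $W$ in the torus $\mathrm T_L=\operatorname{Spec}\C[L]$ are its \emph{Fermi varieties}.

\paragraph{Earlier work}
On $\Z$ all symmetric walks have the same shape, and by a theorem of Zhou the return probabilities even determine such a walk up to dilation. See Larsen \cite{Larsen}, who proves a similar statement for most mean-zero walks on $\Z$.

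The principal theorem of \cite{BGM} concerns the dimensions $d=3m\geq9$. It gives isotropic walks, uniform on subsets of a sphere, with different shapes, equal invariants $\Pi$, $K$, $\zeta$, and birational Fermi varieties. These walks are not symmetric. They are indexed by trivalent graphs with $2m$ vertices, so there are two for $d=9$ and $e^{O(d\log d)}$ in general. The same paper gives two symmetric planar walks with equal periods, but these have the same shape.

All of these examples come from \emph{mutations}, birational substitutions which preserve periods \cite{ACGK}. Mutations can change the shape of a planar polygon. However, Hall \cite{Hall} has shown that mutation-equivalent symmetric Fano polygons are isomorphic. Symmetric walks in the plane therefore call for another mechanism.

Our main result is the following.

\begin{alphatheorem}\label{thm:principal}
Let $d\geq2$. Let $N=2$ if $d=2$, and let $N\geq2$ be arbitrary if $d\geq3$. There are Laurent polynomials $W_1,\dots,W_N$ on $L=\Z^d$ with non-negative integer coefficients, each of which is
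\begin{enumerate}[label=(\roman*),noitemsep]
\item symmetric,
\item irreducible,
\item isotropic,
\end{enumerate}
such that for any two of them
\begin{enumerate}[label=(\arabic*),noitemsep]
\item the Newton polytopes have different numbers of vertices;
\item the values at $1$, the periods $\Pi$ and the functions $K$ and $\zeta$ agree, and hence so do all return probabilities;
\item if $d\geq3$, a birational self-map of $\mathrm T_L$ takes one polynomial to the other, so that their Fermi varieties at a generic level are birational, while no monomial change of coordinates identifies these varieties.
\end{enumerate}
For $d\geq3$ the same holds with all coefficients in $\{0,1\}$, on a suitable finite index sublattice $L\subset\Z^d$.
\end{alphatheorem}

The planar walks have their steps in $\{-2,\dots,2\}^2$, with probabilities
\begin{equation}\label{eq:tables}
\frac1{64}\begin{pmatrix}
\cdot&\cdot&1&2&\cdot\\
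2&6&6&6&\cdot\\
1&6&4&6&1\\
\cdot&6&6&6&2\\
\cdot&2&1&\cdot&\cdot
\end{pmatrix}
\qquad\text{and}\qquad
\frac1{64}\begin{pmatrix}
\cdot&1&2&1&\cdot\\
\cdot&4&8&4&\cdot\\
4&6&4&6&4\\
\cdot&4&8&4&\cdot\\
\cdot&1&2&1&\cdot
\end{pmatrix},
\end{equation}
where the origin is in the center and dots stand for zeros. The first shape is an octagon and the second is a hexagon.

Theorem~\ref{thm:principal} is sharp in three respects. It fails for $d=1$, the number $N$ cannot be infinite (Proposition~\ref{prop:finite}), and part~(3) cannot hold for $d=2$ (Proposition~\ref{prop:plane}). We do not know whether in the plane one can take $N>2$, or coefficients in $\{0,1\}$.

\paragraph{Steps of equal length}
The step sets of \cite{BGM} lie on a sphere, so every step is a vertex of the Newton polytope. Theorem~\ref{thm:principal} does not assert this, but from dimension five on it is compatible with symmetry.

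\begin{alphatheorem}\label{thm:sphere}
Let $d\geq5$ and $N=2^{\lfloor(d-2)^2/8\rfloor}$. There are a finite index sublattice $L\subset\Z^d$ and sets $S_1,\dots,S_N\subset L$, all on one sphere centered at the origin, such that the polynomials $W_j=\sum_{l\in S_j}z^l$ are symmetric and isotropic, have pairwise different shapes, and satisfy parts (2) and (3) of Theorem~\ref{thm:principal}.
\end{alphatheorem}

For $d=9$ this gives $64$ shapes. The price is that the radius and the number of steps are much larger than in \cite{BGM}, and that we pass to a sublattice.

\paragraph{Application: spectra of Cayley graphs}
For a symmetric walk the periods are the moments of a spectral measure on $\R$, the density of states. So Theorem~\ref{thm:principal} provides self-adjoint discretizations of the Laplacian with different shapes and the same density of states. With coefficients in $\{0,1\}$ it becomes a statement about graphs.

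\begin{alphacorollary}\label{cor:cayley}
For every $d\geq3$ and every $N$, the group $\Z^d$ has $N$ pairwise non-isomorphic connected Cayley graphs of finite degree with the same spectral measure.
\end{alphacorollary}

\paragraph{Structure of the paper}
Section~\ref{sec:identity} proves an identity between two image measures, from which Section~\ref{sec:plane} deduces the planar case of Theorem~\ref{thm:principal}. Section~\ref{sec:layers} treats $d\geq3$ and Corollary~\ref{cor:cayley}, and Section~\ref{sec:sphere} proves Theorem~\ref{thm:sphere}. The sharpness statements are in Section~\ref{sec:obstructions}. A reader interested only in the pair \eqref{eq:tables} needs only Sections~\ref{sec:identity} and~\ref{sec:plane}.

\section{An identity in law}\label{sec:identity}

This section provides the substitute for a change of coordinates. On $\R^2$ consider the functions
\[
D=(1+p^2)(1+q^2),\qquad G=\frac{q^2-p^2}{2}-pq,\qquad H=pq\sqrt{2+q^2}.
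\]

\begin{proposition}\label{prop:law}
The images of the Lebesgue measure $\dd p\,\dd q$ under the maps $(D,G)$ and $(D,H)$ are equal.
\end{proposition}

\begin{proof}
For $t>0$ and $k\in\R$ put
\[
I_G=\int_{\R^2}e^{-t(D-1)+\ii kG}\,\dd p\,\dd q,
\]
and define $I_H$ in the same way. By uniqueness of the Fourier--Laplace transform it suffices to show that $I_G=I_H$. Write $c=\sqrt{4t^2+k^2}$.

Since $D-1=q^2+(1+q^2)p^2$, the integral over $p$ in $I_H$ is Gaussian. Evaluating it gives
\begin{equation}\label{eq:IH}
I_H=\sqrt{\frac\pi t}\int_\R\exp\left(-\frac{q^2}{4t}\Bigl(c^2+\frac{k^2}{1+q^2}\Bigr)\right)\frac{\dd q}{\sqrt{1+q^2}}.
\end{equation}

In $I_G$ we write $D-1=p^2+q^2+(pq)^2$ and insert
\[
e^{-t(pq)^2}=\frac1{\sqrt{4\pi t}}\int_\R e^{-s^2/4t+\ii spq}\,\dd s.
\]
The resulting triple integral converges absolutely. The quadratic form $kG+spq$ in $(p,q)$ has eigenvalues $\pm\kappa$, where $4\kappa^2=k^2+(s-k)^2$. Therefore
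\[
\int_{\R^2}e^{-t(p^2+q^2)+\ii(kG+spq)}\,\dd p\,\dd q=\frac{\pi}{\sqrt{t^2+\kappa^2}}=\frac{2\pi}{\sqrt{c^2+(s-k)^2}}.
\]
Averaging over $s\mapsto-s$, we obtain
\begin{equation}\label{eq:IG}
I_G=\sqrt{\frac\pi t}\int_\R\frac{e^{-s^2/4t}\,\dd s}{\sqrt{c^2+(s-k)^2}}=\sqrt{\frac\pi t}\int_\R e^{-s^2/4t}\,\sigma'(s)\,\dd s,
\end{equation}
where the functions $\sigma(s)$ and $\tau(s)$ are defined by
\[
\sigma\pm\tau=\arsinh\frac{s\pm k}{c}.
\]
The function $\sigma$ is an increasing diffeomorphism of $\R$. The addition formula for $\sinh$ gives
\[
s=c\sinh\sigma\cosh\tau,\qquad k=c\cosh\sigma\sinh\tau.
\]
Substitute $q=\sinh\sigma$. Then
\[
\dd\sigma=\frac{\dd q}{\sqrt{1+q^2}},\qquad s^2=q^2c^2(1+\sinh^2\tau)=q^2\Bigl(c^2+\frac{k^2}{1+q^2}\Bigr),
\]
so \eqref{eq:IG} becomes \eqref{eq:IH}.
\end{proof}

\section{Random walks in the plane}\label{sec:plane}

Write $X=x+x^{-1}$ and $Y=y+y^{-1}$, and put
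\[
U=2+2X+xy+\frac1{xy},\qquad V=2+2Y+\frac xy+\frac yx,\qquad Z=U+V=(X+2)(Y+2).
\]
Our two Laurent polynomials are
\begin{equation}\label{eq:pair}
W_1=UV,\qquad W_2=(X+2)\bigl((Y+2)^2+4X-8\bigr).
\end{equation}
Expanding them gives the two integer matrices in \eqref{eq:tables}.

\begin{proposition}\label{prop:joint}
The pairs $(Z,W_1)$ and $(Z,W_2)$ have the same law under the Haar probability measure on the torus $|x|=|y|=1$. In particular $\Pi_{W_1}=\Pi_{W_2}$.
\end{proposition}

\begin{proof}
Put $x=(1+\ii p)/(1-\ii p)$ and $y=(1+\ii q)/(1-\ii q)$ with $p,q\in\R$. The Haar measure becomes $\dd p\,\dd q/(\pi^2D)$. We have
\[
X+2=\frac4{1+p^2},\qquad x-x^{-1}=\frac{4\ii p}{1+p^2},
\]
and similarly for $y$. Hence $Z=16/D$ and
\[
U-V=2(X-Y)+(x-x^{-1})(y-y^{-1})=\frac{16\,G}{D}.
\]
It follows that
\begin{align*}
W_1&=\frac{(U+V)^2-(U-V)^2}{4}=\frac{64\,(1-G^2)}{D^2},\\
W_2&=\frac{64}{1+p^2}\left(\frac1{(1+q^2)^2}-\frac{p^2}{1+p^2}\right)=\frac{64\,(1-H^2)}{D^2}.
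\end{align*}
The density of the Haar measure depends only on $D$, so Proposition~\ref{prop:law} applies.
\end{proof}

As a check, direct expansion shows that both period sequences begin $1,\,4,\,324,\,12256$.

\paragraph{From periods to the other invariants}
The integrals $K$ and $\zeta$ live on the positive quadrant rather than on the compact torus. We pass between the two by analytic continuation, an idea which Larsen \cite{Larsen} uses in dimension one.

\begin{lemma}\label{lem:wick}
For symmetric irreducible $W$ on $\Z^2$, the sequence $\Pi_W$ determines $K_W$ and $\zeta_W$.
\end{lemma}

\begin{proof}
The function $\phi(\theta)=M_W(\ii\theta)$ on $\R^2/2\pi\Z^2$ is real and bounded, so its moments $\Pi_W$ determine its law. In particular they determine its maximum $\lambda_0=W(1)$, which by irreducibility is attained only at $\theta=0$.

For a unit vector $\omega$ put $m_\omega(\rho)=\sum_lp_l\cosh(\sqrt\rho\,\langle l,\omega\rangle)$. This is an entire function of $\rho$ with non-negative Taylor coefficients, and $m_\omega'(0)>0$. It satisfies
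\[
M_W(r\omega)=m_\omega(r^2),\qquad\phi(r\omega)=m_\omega(-r^2).
\]
By compactness of the circle there is $\varepsilon>0$ such that the inverse function $\rho_\omega(\lambda)$ with $\rho_\omega(\lambda_0)=0$ is defined for all $\lambda>\lambda_0-\varepsilon$, and is real analytic in $(\omega,\lambda)$. Thus
\[
\mathcal A(\lambda)=\frac12\int_{|\omega|=1}\rho_\omega(\lambda)\,\dd\omega
\]
is real analytic on $(\lambda_0-\varepsilon,\infty)$. For $\lambda$ slightly below $\lambda_0$, the number $-\mathcal A(\lambda)$ is the area of $\{\phi\geq\lambda\}$. So $\Pi_W$ determines $\mathcal A$. For $\lambda>\lambda_0$, the number $\mathcal A(\lambda)$ is the area of $\{M_W\leq\lambda\}$, and these areas determine $K_W$ and $\zeta_W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:principal} for $d=2$]
By \eqref{eq:tables}, both polynomials \eqref{eq:pair} are symmetric, take the value $64$ at $1$, and have $(1,0)$ and $(0,1)$ in their support. For both, $\sum p_l\,ll^{\mathrm t}$ is $64$ times the identity. This gives (i)--(iii). The vertices of $\NP(W_1)$ are $\pm(2,0)$, $\pm(1,2)$, $\pm(0,2)$, $\pm(-2,1)$, and those of $\NP(W_2)$ are $\pm(2,0)$, $\pm(1,2)$, $\pm(-1,2)$. This gives (1). Part (2) follows from Proposition~\ref{prop:joint} and Lemma~\ref{lem:wick}.
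\end{proof}

\begin{remark}
The pair is not isolated. By Proposition~\ref{prop:joint}, the polynomials $Z^aW_1^b$ and $Z^aW_2^b$ have the same periods for all $a,b\geq1$. Their Newton polygons are octagons with edge slopes $\{0,\infty,-2,\frac12\}$ and $\{0,\infty,-2,2\}$. Only the second quadruple is harmonic, so the shapes differ.
\end{remark}

\begin{remark}
The formulas \eqref{eq:pair} were suggested by Recillas's trigonal construction \cite{Recillas}, which relates a cover of degree four to its cubic resolvent. Modulo their symmetries, $W_1$ and $W_2$ have degrees four and three on the level curves of $Z$. The proof does not use this.
\end{remark}

\section{Homometric layers}\label{sec:layers}

From dimension three on, mutations suffice. Write $\overline A(x)=A(x^{-1})$. Two Laurent polynomials $A,A'$ are \emph{homometric} if $A\overline A=A'\overline{A'}$. The classical examples are $F_1F_2$ and $F_1\overline{F_2}$; see \cite{RS,AL}. In one variable, homometric polynomials have the same Newton polytope up to translation, but in two variables they need not.

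The next lemma is a special case of mutation \cite{ACGK}. The planar example of \cite[\S6]{BGM} uses the same idea with a single variable $x$.

\begin{lemma}\label{lem:layers}
Let $h\geq1$ be an integer and $L=\Z^{d-k}\times h\Z^k$. Let $B,A_j,A_j'$, for $1\leq j\leq k$, be non-zero Laurent polynomials in $x_1,\dots,x_{d-k}$ with non-negative coefficients, such that $A_j$ and $A_j'$ are homometric. Put
\[
W=B+\sum_{j=1}^k\bigl(y_j^hA_j+y_j^{-h}\overline{A_j}\bigr),\qquad
W'=B+\sum_{j=1}^k\bigl(y_j^hA'_j+y_j^{-h}\overline{A'_j}\bigr).
\]
Then $W$ and $W'$ satisfy part (2) of Theorem~\ref{thm:principal}. If their shapes differ, they also satisfy part (3).
\end{lemma}

\begin{proof}
We have $A_j(1)=A_j'(1)$, so $W(1)=W'(1)$. The part of $W^m$ which is constant in $y$ is a universal polynomial in $B$ and the products $A_j\overline{A_j}$. Hence the periods agree.

The functions $x_i$ and $w_j=y_j^h$ are coordinates on $\mathrm T_L$. The birational substitution $w_j\mapsto w_jA_j'/A_j$ turns $W$ into $W'$, and so restricts to a birational map between generic level sets. In logarithmic coordinates on the positive orthant, it translates each $\log y_j$ by a smooth function of $x$. It therefore preserves Lebesgue measure, and $K$ and $\zeta$ agree.

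Finally, as in \cite[\S7]{BGM}, for generic $\lambda$ the polynomial $W-\lambda$ is reduced. Its zero set then determines it up to a monomial factor, and determines $\NP(W)$ up to translation. So a monomial identification of the Fermi varieties would identify the shapes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:principal} for $d\geq3$]
Let $C\geq0$ and $h\geq1$ be integers, to be chosen below, and let $\nu=2N+1$. For $1\leq i,j\leq N$ put
\[
F_i=C+x_1^2+x_1^{-1}(x_2^i+x_2^{-i}),\qquad
A_j=\prod_{i=1}^NF_i\bigl(x^{\nu^{2i}}\bigr)\,F_i\bigl(x^{\epsilon_{ij}\nu^{2i+1}}\bigr).
\]
Here $x^n=(x_1^n,x_2^n)$, and $\epsilon_{ij}$ is $-1$ for $i\leq j$ and $+1$ for $i>j$. The $A_j$ are pairwise homometric. We take
\[
W_j=B+y^hA_j+y^{-h}\overline{A_j},\qquad
B=\sum_{r=1}^{d-1}\sum_{b\geq1}\beta_{r,b}\,(x_r^b+x_r^{-b}),
\]
where the $\beta_{r,b}$ are non-negative integers, almost all zero and independent of $j$, with $\beta_{r,1}>0$. Each $W_j$ is symmetric, and irreducible on $L=\Z^{d-1}\times h\Z$.

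\emph{Vertices.} The triangle $\NP(F_i)$ has outer normals $(-1,0)$ and $(i,\pm3)$. So the polygon $Q_j=\NP(A_j)$ has outer normals
\[
(\pm1,0),\qquad(i,\pm3)\ \text{ for }i\leq N,\qquad(-i,\pm3)\ \text{ for }i\leq j.
\]
It has $2+2N+2j$ vertices, and $\NP(W_j)$ has this many vertices at each of the heights $\pm h$. A point of the support of $B$ is a vertex of $\NP(W_j)$ exactly when it is outside the convex hull of $\frac12(Q_j-Q_j)$ and the rest of that support. Since $Q_j-Q_j=\NP(A_j\overline{A_j})$, this condition does not depend on $j$. This proves (1), and Lemma~\ref{lem:layers} gives (2) and (3).

\emph{Isotropy.} Each $F_i/(C+3)$ is a distribution with mean zero and diagonal covariance, and covariances add under multiplication. So $A_j/A_j(1)$ has mean zero and covariance $\operatorname{diag}(\sigma_1,\dots,\sigma_{d-1})/(C+3)$, for integers $\sigma_r\geq0$ independent of $j$ and $C$. As $A_j(1)=(C+3)^{2N}$, all $W_j$ are isotropic provided that
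\begin{equation}\label{eq:balance}
\sum_b\beta_{r,b}\,b^2=\Delta_r:=(C+3)^{2N-1}\bigl((C+3)h^2-\sigma_r\bigr)\qquad(1\leq r\leq d-1).
\end{equation}
To obtain $L=\Z^d$, take $h=1$ and take $C$ so large that all $\Delta_r$ are positive. Then put $\beta_{r,1}=\Delta_r$, and $\beta_{r,b}=0$ for $b>1$.

\emph{Coefficients in $\{0,1\}$.} Now take $C=0$ and $h$ large. In the expansion of $A_j$, the exponent of $x_2$ in a term is written in base $\nu$ with digits in $[-N,N]$. These digits are unique, and they record the term chosen from each factor. So $A_j$ has coefficients in $\{0,1\}$.

It remains to write each $\Delta_r$ as a sum of distinct squares, one of which is $1$. Choose $t\in\{1,2,3,4\}$ congruent to $\Delta_r$ modulo $4$, and subtract the first $t$ odd squares from $\Delta_r$. The result is $4n$, with $n>128$ when $h$ is large. By Sprague's theorem \cite{Sprague}, every integer greater than $128$ is a sum of distinct positive squares. So $4n$ is a sum of distinct even squares, and \eqref{eq:balance} has a solution with $\beta_{r,b}\in\{0,1\}$ and $\beta_{r,1}=1$.
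\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cayley}]
Take the $W_j$ with coefficients in $\{0,1\}$. Their supports are symmetric generating sets of $L\cong\Z^d$. The spectral measures of the Cayley graphs have compact support and moments $\Pi_{W_j}$, so they agree.

The $j$th word metric differs by a bounded amount from the norm with unit ball $\NP(W_j)$, as one sees by rounding the coefficients of a real combination of generators. Rescaling a graph isomorphism and passing to a subsequential limit would therefore give an isometry between two of these normed spaces. It would be affine by the Mazur--Ulam theorem, contradicting (1).
\end{proof}

\section{Steps on a sphere}\label{sec:sphere}

To keep all steps on a sphere, we place the factors of each layer in mutually orthogonal planes. Let $n-1$ be an integer nearest to $(d-2)/4$, and put $k=d-2n$. For $d\geq5$ we have
\[
n\geq2,\qquad k\geq1,\qquad k(n-1)=\lfloor(d-2)^2/8\rfloor.
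\]
We work in $\Q(\ii)^n\times\Q^k=\Q^d$ and clear denominators at the end.

\paragraph{Construction}
Choose rational numbers $R>h>0$ with $R^2-h^2=425n$ and $2h^2>425k$. This is achieved by prescribing a small positive rational value of $R-h$. Then choose a multiple $f\geq12$ of $4$ such that
\begin{equation}\label{eq:frames}
m=\frac{f^n(2h^2-425k)}{2R^2}
\end{equation}
is an integer greater than $1$.

The set $E_0=\{5\pm20\ii,\ 8\pm19\ii,\ -13\pm16\ii\}$ lies on the circle $|a|^2=425$ and has sum zero. The sets $E_0$ and $\ii E_0$ are disjoint, and their union is disjoint from its negative. The circle has infinitely many rational points. So by adding disjoint orbits $\{\pm a,\pm\ii a\}$ to $E_0\cup\ii E_0$ we obtain a set $E\subset\Q(\ii)$ of $f$ points on the circle with
\begin{equation}\label{eq:design}
\sum_{a\in E}a=0,\qquad\sum_{a\in E}a^2=0,\qquad E\neq-E.
\end{equation}
Let $\mu=(3+4\ii)/5$, which has modulus one and is not a root of unity. For a $k\times n$ matrix $\epsilon$ of signs whose first column is positive, put
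\[
A_j(\epsilon)=\prod_{i=1}^n\epsilon_{ji}\,\mu^jE\subset\Q^{2n}\qquad(1\leq j\leq k).
\]
There are $N=2^{k(n-1)}$ such matrices. Let $e_i$ and $e_j'$ be the standard bases of $\Q^{2n}$ and $\Q^k$. For $g_1,\dots,g_m\in\mathrm{SO}_{2n}(\Q)$ put $b_{t,i}=Rg_te_i$, and define
\[
S(\epsilon)=\{\pm b_{t,i}\}_{t,i}\ \cup\ \bigcup_{j=1}^k\pm\bigl(A_j(\epsilon)+he'_j\bigr).
\]
This is a symmetric subset of the sphere of radius $R$. We choose the $g_t$ so that
\begin{enumerate}[label=(\alph*),noitemsep]
\item the points $\pm b_{t,i}$ are distinct, and all $c_{ij}=\langle b_{1,i},b_{2,j}\rangle$ are non-zero;
\item in every $S(\epsilon)$, the only pairs with inner product $\pm c_{ij}$ are the pairs $\{\pm b_{1,i},\pm b_{2,j}\}$.
\end{enumerate}
This is possible. The $c_{ij}^2$ are pairwise distinct functions of $(g_1,g_2)$, because $2n\geq4$, and each depends on both arguments. Every other inner product is independent of $g_1$ or of $g_2$. So (a) and (b) exclude finitely many proper algebraic subsets of the connected group $\mathrm{SO}_{2n}(\R)^m$, in which rational points are dense by the Cayley transform.

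\begin{lemma}\label{lem:isotropic}
We have $\sum_{l\in S(\epsilon)}ll^{\mathrm t}=2f^nh^2\cdot\mathrm{Id}$.
\end{lemma}

\begin{proof}
By \eqref{eq:design}, the uniform distribution on $A_j(\epsilon)$ has mean zero and covariance $\frac{425}2\mathrm{Id}$. So the sum is block diagonal, with the scalar $2f^nh^2$ on $\R^k$ and the scalar $425kf^n+2mR^2$ on $\R^{2n}$. These are equal by \eqref{eq:frames}.
\end{proof}

\begin{lemma}\label{lem:signs}
The affine equivalence class of the convex hull of $S(\epsilon)$ determines $\epsilon$.
\end{lemma}

\begin{proof}
An affine equivalence $\psi$ between two of the hulls maps vertices to vertices, so $\psi(S(\epsilon))=S(\epsilon')$. It fixes the center of mass $0$, and it is orthogonal by Lemma~\ref{lem:isotropic}. By (b) it preserves every four-element set $\{\pm b_{1,i},\pm b_{2,j}\}$. Intersecting these sets shows that it multiplies each $b_{1,i}$ and each $b_{2,j}$ by a sign. By (a) all these signs are equal. After replacing $\psi$ by $-\psi$ if necessary, $\psi$ is the identity on $\R^{2n}$.

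Then $\psi$ preserves $\R^k$ and permutes the vectors $\pm he_j'$. So for each $j$ there is $j'$ with $A_j(\epsilon)=\pm A_{j'}(\epsilon')$. The first factors give $\mu^jE=\pm\mu^{j'}E$. This forces $j=j'$, as $E$ is finite, and it forces the positive sign, as $E\neq-E$. The other factors then give $\epsilon_{ji}=\epsilon'_{ji}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Multiply all the sets $S(\epsilon)$ by a common denominator. They are isotropic by Lemma~\ref{lem:isotropic}, and have different shapes by Lemma~\ref{lem:signs}. The polynomial of $A_j(\epsilon)$ is a product of $n$ factors, and changing a sign replaces one factor $F$ by $\overline F$. For fixed $j$ these polynomials are thus homometric, and Lemma~\ref{lem:layers} gives (2) and (3).
\end{proof}

\section{Obstructions}\label{sec:obstructions}

We end with the two sharpness statements from the introduction.

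\begin{proposition}\label{prop:finite}
Symmetric Laurent polynomials on $\Z^d$ with non-negative coefficients and a given function $\zeta$ have only finitely many shapes.
\end{proposition}

\begin{proof}
Let $P=\NP(W)$, and let $\|u\|=\max_{l\in P}\langle l,u\rangle$ be the norm whose unit ball is the polar $P^\circ$. The ratio $M_W(u)/e^{\|u\|}$ lies between two positive constants, so
\[
\lim_{s\to0^+}s^d\zeta_W(s)=d!\vol(P^\circ).
\]
By the Blaschke--Santal\'o inequality, $\vol(P)\vol(P^\circ)$ is at most the squared volume of the Euclidean unit ball. Hence $\zeta$ bounds $\vol(P)$. There are finitely many $d$-dimensional lattice polytopes of bounded volume up to unimodular affine maps \cite{LZ}.
\end{proof}

For Fano polygons related by mutations, the next statement is due to Hall \cite{Hall}. We include a proof because we allow non-primitive vertices and arbitrary birational maps.

\begin{proposition}\label{prop:plane}
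Let $W,W'$ be symmetric Laurent polynomials on $\Z^2$ with two-dimensional Newton polygons. If $W'=W\circ\Phi$ for a birational self-map $\Phi$ of the torus, then $\NP(W)$ and $\NP(W')$ are $\mathrm{GL}_2(\Z)$-equivalent. In particular, no birational map relates the polynomials \eqref{eq:pair}.
\end{proposition}

\begin{proof}
\emph{The volume form.} On every smooth birational model, the form $\Omega=\frac{\dd x}x\wedge\frac{\dd y}y$ has at most simple poles. Its polar divisors are exactly the toric ones, given by the monomial valuations $v_n$ with $n\in\Z^2$ primitive. Along each of these, $W$ has a pole. Hence $\Phi^*\Omega$ has at most simple poles, and only along poles of $W'$. So $\Phi^*\Omega/\Omega$ is regular on $\mathbf P^2$, and is constant. The constant is $\pm1$, because the iterated residues of both forms are $\pm1$. After exchanging $x$ and $y$ if necessary, $\Phi$ preserves $\Omega$.

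By Blanc's theorem \cite[Theorem~1]{Blanc}, the group of such maps is generated by $\mathrm{SL}_2(\Z)$, the torus, and $(x,y)\mapsto(y,(1+y)/x)$. Each generator permutes the valuations $v_n$ and preserves the cyclic order of the vectors $n$. For the last one the permutation is $(n_1,n_2)\mapsto(n_2,\min(0,n_2)-n_1)$. Consider the norms $\|n\|=-v_n(W)$ and $\|n\|'=-v_n(W')$, which are the support functions of the two polygons. We obtain a bijection $\varphi$ of the primitive vectors which preserves the cyclic order and satisfies $\|\varphi(n)\|=\|n\|'$. Counting primitive vectors shows that the two norms have the same successive minima $\lambda_1\leq\lambda_2$.

\emph{Short vectors.} For either norm and $R\geq\lambda_2$, let $\Sigma_R$ be the set of primitive vectors of norm at most $R$. Consecutive vectors $a,b$ of $\Sigma_R$ form a basis, as the triangle $0,a,b$ contains no other lattice point.

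Suppose that $\lambda_1<\lambda_2$, and choose coordinates in which $e=(1,0)$ is shortest. If a vector $b\in\Sigma_{\lambda_2}$ had second coordinate $q\geq2$, then a lattice point nearest to $b/q$ on the same horizontal line would have norm at most $(\lambda_2+\lambda_1)/2<\lambda_2$, which is impossible. By convexity, $\Sigma_{\lambda_2}$ therefore reads $e,\,b,\,b-e,\dots,b-re$ in cyclic order, followed by the negatives of these vectors. So $\varphi$ agrees on $\Sigma_{\lambda_2}$ with an element of $\mathrm{SL}_2(\Z)$.

Suppose that $\lambda_1=\lambda_2$. If there are more than six shortest vectors, then two of them, $a\neq\pm b$, are congruent modulo $2$. Then $(a\pm b)/2$ are shortest too, so the ball of radius $\lambda_1$ is the parallelogram with vertices $\pm a,\pm b$. The vectors $(a\pm b)/2$ form a basis, in which the norm is $\lambda_1$ times the maximum norm. This applies to both norms, and we are done. Otherwise, starting from any of its elements, $\Sigma_{\lambda_2}$ reads $a,b$ or $a,a+b,b$ for a basis $a,b$, followed by the negatives. Again $\varphi$ agrees on it with an element of $\mathrm{SL}_2(\Z)$.

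\emph{Long vectors.} Let $n$ be primitive of norm $R>\lambda_2$. Let $a,b$ be its two neighbors among the primitive vectors of norm less than $R$. Then $n=ia+jb$ with integers $i,j\geq1$, and
\[
a+b=\frac{(j-1)a+(i-1)b+n}{i+j-1}.
\]
Unless $i=j=1$, this convex combination has norm less than $R$, contrary to the choice of $a$ and $b$. So $n=a+b$. This holds for both norms, and $\varphi$ preserves these neighbors. By induction on $R$, the map $\varphi$ is linear, and the two polygons are equivalent.
\end{proof}

\end{document}
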